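# A Criterion for Terminating Repeated Exterior Differentiation in Terms of Chern Characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $p\ge 2$, a differentiable manifold is shown to have a linear connection for which the $(2p)^{th}$ exterior differentials of the basis tangent vectors vanish if and only if its Chern characters of orders $p$ and higher are exact. The same problem is solved for metric connections on all real and complex vector bundles.

This paper determines when the repeated exterior differentials that generate the Chern characters can themselves be made to vanish by a choice of connection. The manifold need not be compact, orientable, or simply connected, and the dimension and rank are arbitrary.

Let $V$ be a smooth real or complex vector bundle of rank $r$ over a connected $n$-dimensional manifold $M$, with local basis sections $\mathsf e_a$ and dual basis $\omega^a$. A linear connection extends $\mathrm d$ to $V$-valued forms by $\mathrm d\,\mathsf e_a=\mathsf e_b\,\omega_a{}^b$, and the differentials of even order are[1]

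$$\mathrm d^{2p}\,\mathsf e_a=\mathsf e_b\,(\Omega^p)_a{}^b,\qquad \Omega=\mathrm d\omega+\omega\wedge\omega. \tag{1}$$

Briggs[2] observed, for $V=TM$, that their contractions are the Chern characters,

$$ch_{(p)}=\frac{i^p}{2^p\pi^p p!}\,\langle\omega^a,\mathrm d^{2p}\,\mathsf e_a\rangle. \tag{2}$$

A connection with $\mathrm d^{2p}\,\mathsf e_a=0$ can therefore exist only if, in de Rham cohomology,

$$[ch_{(q)}]=0\quad\text{for all } q\ge p. \tag{3}$$

Metric connections meet one more obstruction when $V$ is real, $r$ is even, and $p$ is odd, which will be called the *Pfaffian case*. For a skew matrix $X$, the matrix $X^p$ is then skew, and

$$\operatorname{Pf}(X)\operatorname{tr}(X^{p-1})=2\,\frac{d}{dt}\Big|_{t=0}\operatorname{Pf}(X+tX^p). \tag{4}$$

This follows for invertible $X$ by differentiating $\operatorname{Pf}^2=\det$, and so is a polynomial identity. Substituting $X=\Omega$ shows that a metric connection with $\Omega^p=0$ forces

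$$\chi\cdot[ch_{(p-1)}]=0, \tag{5}$$

where $\chi$ is the Euler class, with coefficients twisted by the orientations of $V$. For $V=TM$ and $p\ge2$, Eq. (5) is automatic, since its degree exceeds $n$.

It will be shown that for $p\ge2$ these necessary conditions are sufficient. Exactness of the contracted forms (2) thus leads to pointwise vanishing of all the uncontracted forms (1).

The closest earlier work is that of Angel and Díaz,[3] who call a connection with $\Omega^p=0$ "$2p$-flat." They obtain examples from tensor products and from curvature confined to few tangent directions, the mechanism also behind Bott's vanishing theorem.[4] Other results control only invariant polynomials of the curvature. Simons and Sullivan[5] and Pingali and Takhtajan[6] prescribe Chern character forms after a trivial bundle has been added, and Datta[7] prescribes the first Pontryagin form in large rank. No general existence criterion for $\Omega^p=0$ seems to have been known when $n\ge 2p$.

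The proof turns the differential equation into a lifting problem. That problem is solved at each prime by flat connections and rationally by block-diagonal connections, and the solutions are then matched. From here through the theorem, $p\ge2$ is fixed.

Choose a metric on $V$. Put $G=U(r)$ and $m=r$ in the complex case, and $G=O(r)$ and $m=\lfloor r/2\rfloor$ in the real case. Real line bundles have flat metric connections, so assume $m\ge1$. Let $G^0$ be the identity component of $G$, let $T$ be its standard maximal torus, and let $W$ be the Weyl group of $G^0$. Then

$$H^*(BT;\mathbb Q)=R=\mathbb Q[x_1,\dots,x_m],\qquad H^*(BG^0;\mathbb Q)=R^W. \tag{6}$$

Write $s_q=\sum_i x_i^q$. In the complex case $[ch_{(q)}]$ corresponds to $s_q/q!$. In the real case it corresponds to $2s_q/q!$ for even $q$ and to $0$ for odd $q$, and $\chi=x_1\cdots x_m$ for even $r$.

Let $J=(x_1^p,\dots,x_m^p)\subset R$ and $k=\lceil p/2\rceil$. The ideal $J^W=J\cap R^W$ is generated by the regular sequence

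$$(u_1,\dots,u_m)=\begin{cases}(s_p,\,s_{p+1},\dots,s_{p+m-1}), & \text{in the complex case,}\\ (\chi s_{p-1},\,s_{p+1},\,s_{p+3},\dots,s_{p+2m-3}), & \text{in the Pfaffian case,}\\ (s_{2k},\,s_{2k+2},\dots,s_{2k+2m-2}), & \text{in the other real cases}\end{cases} \tag{7}$$

(cf. Conca, Krattenthaler, and Watanabe[8] for consecutive power sums).

Indeed, in the complex case $J^W$ is spanned by symmetrizations of polynomials $x_1^pf$ with $f$ symmetric in $x_2,\dots,x_m$. Such an $f$ is a polynomial in $x_1$ with fully symmetric coefficients, so the $s_q$ with $q\ge p$ generate $J^W$. The first $m$ of them suffice by Newton's recurrence

$$s_{q+m}=c_1s_{q+m-1}-c_2s_{q+m-2}+\dots+(-1)^{m-1}c_ms_q, \tag{8}$$

where the $c_j$ are the elementary symmetric polynomials.

In the real case let $\Lambda$ be the ring of symmetric polynomials in the $x_i^2$. The same argument gives

$$I_j:=\Lambda\cap(x_1^{2j},\dots,x_m^{2j})=(s_{2j},s_{2j+2},\dots,s_{2j+2m-2}). \tag{9}$$

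For odd $r$ one has $R^W=\Lambda$ and $J^W=I_k$. For even $r$ one has $R^W=\Lambda\oplus\chi\Lambda$ and $J^W=I_k\oplus\chi I_{\lfloor p/2\rfloor}$. In the Pfaffian case the generator $s_{2k+2m-2}$ of $I_k$ is redundant, because Eq. (8), applied to the $x_i^2$, makes it congruent to $\pm\chi^2s_{p-1}$ modulo the other generators. Finally, $R^W$ is a polynomial ring in $m$ variables and $R^W/J^W=(R/J)^W$ is finite-dimensional, so the $m$ homogeneous generators (7) form a regular sequence.

Let $B\simeq BG$ and $\Pi=\pi_1B=G/G^0$. For a space $X$ over $B$, let $\tilde X\to X$ be the pullback of the universal cover $\tilde B\simeq BG^0$. For a field $\mathbb K$, a map $X\to X'$ over $B$ will be called a *$\mathbb K$-equivalence* if $\tilde X\to\tilde X'$ is an isomorphism on homology with coefficients in $\mathbb K$. Spaces are replaced by CW complexes, and maps by inclusions or fibrations, whenever necessary. A homotopy of lifts is *vertical* if it stays within fibers.

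Each $u_i$ is invariant or anti-invariant under $\Pi$, so it is a class on $B$ with ordinary or sign-twisted rational coefficients. Let $Z\to B$ be the fibration with fiber $\prod_iK(\mathbb Q,\deg u_i-1)$ and with these classes as its (twisted) $k$-invariants. A map to $B$ lifts to $Z$ exactly when it annihilates all the $u_i$. Since rational cohomology injects into real cohomology, the following holds.

> (10) *Under condition (3), together with (5) in the Pfaffian case, the classifying map $M\to B$ of $V$ lifts to $Z$.*

Each factor of the fiber is rationally an odd sphere, and the $u_i$ form a regular sequence. Successive Gysin sequences therefore give

$$H^*(\tilde Z;\mathbb Q)=R^W/J^W, \tag{11}$$

the map from $H^*(\tilde B;\mathbb Q)$ being the quotient map.

Connections with $\Omega^p=0$ are described by a second space over $B$, built from forms on simplices in the manner of Sullivan.[9] With $\mathfrak g$ the matrix Lie algebra of $G$, put

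$$\mathcal G_j=C^\infty(\Delta^j,G),\qquad \mathcal A_j=\{\mathfrak g\text{-valued 1-forms }\omega\text{ on }\Delta^j:\ (\mathrm d\omega+\omega\wedge\omega)^p=0\}. \tag{12}$$

The simplicial group $\mathcal G$ acts on the simplicial set $\mathcal A$ by gauge transformations. Evaluation $|\mathcal G|\to G$ is a homomorphism and a weak equivalence, so one may take $B=|E\mathcal G/\mathcal G|$. There results a fibration

$$\Phi=|\mathcal A|\longrightarrow\mathcal B=|E\mathcal G\times_{\mathcal G}\mathcal A|\overset{\rho}{\longrightarrow}B. \tag{13}$$

Let a superscript $\delta$ denote the discrete topology. Constant gauge transformations fix $\omega=0$, so the canonical map $BG^\delta\to B$ has a lift

$$z:BG^\delta\longrightarrow\mathcal B, \tag{14}$$

the *flat lift*. Two properties of the fibration (13) will be used.

> (15) *The fiber $\Phi$ is $(2p-2)$-connected, and hence 2-connected.*

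The simplicial set of all $\mathfrak g$-valued 1-forms is contractible, since multiplication by the coordinate function of $\Delta^1$ gives a simplicial homotopy from zero to the identity. It has the same $(2p-1)$-skeleton as $\mathcal A$, because $2p$-forms vanish in lower dimensions. This proves (15).

> (16) *If the classifying map of $V$ lifts to $\mathcal B$, then $V$ has a smooth metric connection with $\Omega^p=0$.*

A $j$-simplex of $E\mathcal G\times_{\mathcal G}\mathcal A$ determines a smooth $G$-bundle on $\Delta^j$ with such a connection, each representative of the simplex giving a trivialization and a connection form. These bundles are compatible with the simplicial operators, and they glue to the topological bundle classified by $\rho$. Forgetting degeneracies and subdividing twice replaces $\mathcal B$ by a homotopy equivalent simplicial complex $\mathcal T$. Its closed simplices carry the same kind of data, compatibly with faces.

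Let $f:M\to\mathcal T$ represent the lift. Choose a smooth partition of unity $(\lambda_v)$, indexed by the vertices of $\mathcal T$, whose closed supports are locally finite and lie in the preimages of the open stars. The map $h=\sum_v\lambda_v v$ is linearly homotopic to $f$. Near a point $x$, the only functions $\lambda_v$ not identically zero belong to vertices of the smallest simplex containing $f(x)$. Thus $h$ maps a whole neighborhood of $x$ smoothly into one closed simplex, and maps the overlap of two such neighborhoods into a common face.

Pullback by $h$ therefore gives a smooth $G$-bundle with a smooth connection satisfying $\Omega^p=0$. This bundle is continuously, hence smoothly, isomorphic to the orthonormal frame bundle of $V$, which proves (16).

By (10) and (16), it remains to lift $Z\to B$ to $\mathcal B$.

The following facts about completion at a prime $\ell$ are due to Bousfield and Kan[10] and to Dror, Dwyer, and Kan,[11] and require no finiteness hypotheses. If $F$ is 2-connected, then so is its completion $F^\wedge_\ell$, and every homotopy group $D$ of $F^\wedge_\ell$ is *$\ell$-complete*, meaning that

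$$\operatorname{Hom}(\mathbb Z[1/\ell],D)=\operatorname{Ext}(\mathbb Z[1/\ell],D)=0. \tag{17}$$

Completion can be performed fiberwise in a fibration with fiber $F$. By the arithmetic square, the map $F\to\prod_\ell F^\wedge_\ell$ has the same homotopy fiber as its rationalization. That fiber is therefore simply connected, and its homotopy groups are rational vector spaces.

> (18) *Let $\mathcal E\to B$ be a fibration whose fiber is simply connected with $\ell$-complete (respectively, rational) homotopy groups. Restriction along an $\mathbb F_\ell$-equivalence (respectively, a $\mathbb Q$-equivalence) $X\to X'$ is a bijection on vertical homotopy classes of lifts to $\mathcal E$.*

The obstructions to extending lifts and vertical homotopies lie in groups $H^*(X',X;D)$, where $D$ is a homotopy group of the fiber, regarded as a $\Pi$-module. There is a spectral sequence

$$H^a\big(\Pi;H^b(\tilde X',\tilde X;D)\big)\Longrightarrow H^{a+b}(X',X;D). \tag{19}$$

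In the first case the groups $H_*(\tilde X',\tilde X;\mathbb Z)$ are $\mathbb Z[1/\ell]$-modules. Their Hom and Ext groups into $D$ vanish, by Eq. (17) and a free resolution over $\mathbb Z[1/\ell]$. In the second case they are torsion groups and $D$ is rational, with the same consequence. All obstruction groups thus vanish, proving (18).

Let $\kappa_\ell:\mathcal B\to\mathcal B_\ell$ be the fiberwise $\ell$-completion of (13). A section of $\mathcal B_\ell\to B$ will be obtained from the subgroup decomposition of Jackowski, McClure, and Oliver.[12] The use of discrete groups to approximate $BG$ at a prime follows Milnor[13] and Broto, Levi, and Oliver.[14]

A closed subgroup $S\subset G$ is *$\ell$-stubborn* if $S^0$ is a torus, $S/S^0$ is an $\ell$-group, and $N_G(S)/S$ is finite with no nontrivial normal $\ell$-subgroup. The decomposition theorem applies to every compact Lie group. It states that the category of such orbits $G/S$ and their $G$-maps has a finite skeleton $\mathcal O$, and that

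$$EG\times_GL\longrightarrow BG,\qquad L=\operatorname*{hocolim}_{G/S\in\mathcal O}\,G/S, \tag{20}$$

is an isomorphism on mod $\ell$ homology.

For $G=O(r)$ it must be checked that (20) remains such an isomorphism on double covers. If $\ell=2$, this follows from the five lemma, since $\mathbb F_2[\Pi]$ is an extension of two trivial modules. If $\ell$ is odd, then $G$ and $G^0$ have the same $\ell$-stubborn subgroups. The $G^0$-CW complex $L$ has stubborn isotropy groups. For each stubborn $S$, the fixed set $L^S$ is the nerve of the category of orbits under $G/S$, and so is contractible. By equivariant obstruction theory these two properties determine $L$ up to $G^0$-homotopy equivalence, so the decomposition theorem for $G^0$ applies to $L$. Hence (20) is an $\mathbb F_\ell$-equivalence in all cases.

Since $\mathcal O$ is a discrete category, the orbits can be made discrete as well. Put

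$$X_\ell=\operatorname*{hocolim}_{G/S\in\mathcal O}\,EG^\delta\times_{G^\delta}(G/S)^\delta. \tag{21}$$

The natural map $X_\ell\to EG\times_GL$ is a homotopy colimit of maps $BS^\delta\to BS$. Each of these has homotopy fiber $K((\mathbb R^{\dim S})^\delta,1)$, which is mod $\ell$ acyclic. Therefore the composite $X_\ell\to BG^\delta\to B$ is an $\mathbb F_\ell$-equivalence. By (18), there is a section

$$\sigma_\ell:B\longrightarrow\mathcal B_\ell \tag{22}$$

whose restriction to $X_\ell$ is vertically homotopic to that of $\kappa_\ell z$.

Call a map $f:X\to\mathcal B$ *$\ell$-adapted* if $\kappa_\ell f$ and $\sigma_\ell\rho f$ are vertically homotopic. These two lifts are pullbacks of two fixed sections of $\rho^*\mathcal B_\ell$. The property therefore depends only on the homotopy class of $f$, and it is preserved by precomposition. Let $N=N_G(T)$.

> (23) *The flat lift $BN^\delta\to\mathcal B$ is $\ell$-adapted for every prime $\ell$.*

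Let $S$ be the preimage in $N$ of the largest normal $\ell$-subgroup of $N/T$. Since $S^0=T$ and $S$ is normal in $N$, one has $N_G(S)=N$, and $S$ is $\ell$-stubborn. The automorphism group of $G/S$ is $N/S$. Restricting the homotopy colimit (21) to this one object and its automorphisms gives the homotopy quotient of $EG^\delta/S^\delta$ by $N/S$, which is $BN^\delta$. Thus $BN^\delta\to BG^\delta$ factors up to homotopy through $X_\ell$, where the flat lift is $\ell$-adapted by construction. This proves (23).

Now let $\mathcal Q$ be the space of points $b\in\mathcal B$ together with, for every $\ell$, a vertical path from $\kappa_\ell(b)$ to $\sigma_\ell\rho(b)$. A map to $\mathcal B$ lifts to $\mathcal Q$ exactly when it is $\ell$-adapted for all $\ell$. The fiber of $\mathcal Q\to B$ is the homotopy fiber of $\Phi\to\prod_\ell\Phi^\wedge_\ell$, so (15) and the arithmetic square give the following.

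> (24) *The fiber of $\mathcal Q\to B$ is simply connected and has rational homotopy groups.*

The remaining problem is thus rational. It is treated first for the blocks $K=U(1)$ in the complex case and $K=O(2)$ in the real case. A subscript $K$ marks the preceding constructions for this group. For $K$, the sequence (7) consists of the single class $x^p$, and Eq. (11) reads

$$H^*(\tilde Z_K;\mathbb Q)=\mathbb Q[x]/(x^p). \tag{25}$$

Let $\mu$ be the discrete group of all roots of unity. Let $\check K\subset K^\delta$ be $\mu$ in the complex case, and the group generated by $\mu$ and a reflection in the real case. Since $B\mu$ is rationally acyclic, $B\check K\to B_K$ has a lift $\iota:B\check K\to Z_K$. The maps $B\mu\to BU(1)$ and $\tilde Z_K\to BU(1)$ have homotopy fibers $K(\mathbb Q,1)$ and $K(\mathbb Q,2p-1)$, both mod $\ell$ acyclic. Hence $\iota$ is an $\mathbb F_\ell$-equivalence for every $\ell$.

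The groups $H_j(\tilde Z_K,B\mu;\mathbb Z)$ are consequently rational vector spaces, and by Eq. (25) they vanish for $j>2p-2$. For any abelian group $D$, the groups $H^j(\tilde Z_K,B\mu;D)$ are then rational vector spaces that vanish for $j\ge2p$. The spectral sequence (19) collapses because $\pi_0K$ is finite, giving

$$H^j(Z_K,B\check K;D)=0\qquad(j\ge2p) \tag{26}$$

for every $\pi_0K$-module $D$. The obstructions to extending the flat lift from $B\check K$ to $Z_K$ lie in $H^{j+1}(Z_K,B\check K;\pi_j\Phi_K)$. These groups vanish by (15) for $j\le2p-2$ and by Eq. (26) for $j\ge2p-1$. There is therefore a lift

$$t_K:Z_K\longrightarrow\mathcal B_K\quad\text{with}\quad t_K\,\iota\simeq z_K|_{B\check K}. \tag{27}$$

In general, $N=(K^m\rtimes\Sigma_m)\times C$, where $C=O(1)$ for real bundles of odd rank and $C$ is trivial otherwise. Put $\check N=(\check K^m\rtimes\Sigma_m)\times C\subset N^\delta$ and

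$$\mathcal D(X)=(E\Sigma_m\times_{\Sigma_m}X^m)\times BC, \tag{28}$$

so that $\mathcal D(B_K)\simeq BN$ and $\mathcal D(B\check K)\simeq B\check N$.

Since simplices are connected, $\mathcal G_N=(\mathcal G_K^m\rtimes\Sigma_m)\times C$, and $\mathcal D(\mathcal B_K)$ is the homotopy quotient of $\mathcal A_K^m$ by this group. The equation $\Omega^p=0$ is preserved by direct sums. Block-diagonal sum, with an extra zero entry in odd real rank, is thus an equivariant map $\mathcal A_K^m\to\mathcal A$ that carries zero to zero. It induces a map $\mathcal D(\mathcal B_K)\to\mathcal B$ that covers $BN\to B$ and respects the flat lifts. Composing with $\mathcal D(t_K)$ gives

$$t:Y=\mathcal D(Z_K)\longrightarrow\mathcal B\quad\text{with}\quad t\circ\mathcal D(\iota)\simeq z|_{B\check N}. \tag{29}$$

Regard $Y$ as a space over $B$ through $\rho t$. Pulling back the covering $BT\to BN$ exhibits $\tilde Y$ as a homotopy quotient of $(\tilde Z_K)^m$ by $(N\cap G^0)/T=W$. It likewise exhibits the corresponding cover of $B\check N$ as a homotopy quotient of $(B\mu)^m$ by $W$. This has two consequences.

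First, the Künneth formula and the spectral sequence of a covering show that $\mathcal D(\iota)$ is an $\mathbb F_\ell$-equivalence for every $\ell$. By (23) and Eq. (29), $t\circ\mathcal D(\iota)$ is $\ell$-adapted. By the injectivity in (18), applied to $\mathcal B_\ell$, the map $t$ is itself $\ell$-adapted. Hence $Y\to B$ lifts to $\mathcal Q$.

Second, Eq. (25) gives

$$H^*(\tilde Y;\mathbb Q)=(R/J)^W=R^W/J^W, \tag{30}$$

the map from $H^*(\tilde B;\mathbb Q)$ again being the quotient map. All the $u_i$ vanish on $\tilde Y$, and so on $Y$ by transfer. Thus $Y\to B$ lifts to $Z$, and by Eqs. (11) and (30) the lift $Y\to Z$ is a $\mathbb Q$-equivalence.

By (18) and (24), the lift of $Y$ to $\mathcal Q$ now extends over $Z$. The composite

$$Z\longrightarrow\mathcal Q\longrightarrow\mathcal B \tag{31}$$

is the required map over $B$. Together with (10) and (16), it proves the following result.

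**Theorem.** *Let $p\ge2$, and let $V$ be a real or complex vector bundle with a given metric over any manifold.*

*(a) Outside the Pfaffian case, $V$ has a linear connection with $\mathrm d^{2p}\,\mathsf e_a=0$ if and only if $[ch_{(q)}]=0$ for all $q\ge p$. The connection can then be chosen to preserve the metric.*

*(b) In the Pfaffian case, $V$ has a metric connection with $\mathrm d^{2p}\,\mathsf e_a=0$ if and only if $[ch_{(q)}]=0$ for all $q\ge p$ and $\chi\cdot[ch_{(p-1)}]=0$.*

*(c) For the tangent bundle of every manifold, and every $p\ge2$,*

$$\boxed{\ \mathrm d^{2p}\,\mathsf e_a=0\ \text{ for some linear connection}\iff[ch_{(q)}]=0\ \text{ for all }q\ge p,\ } \tag{32}$$

*and the connection can be chosen to preserve any given Riemannian metric.*

The connections in (c) are allowed to have torsion. The theorem leaves one case undecided, that of non-metric connections in the Pfaffian case when (3) holds and (5) fails. This case never arises for a tangent bundle. It does arise for the real plane bundle underlying $\mathcal O(1)$ on $\mathbb{CP}^p$ with $p$ odd, so condition (5) cannot be dropped from (b).

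Equation (32) determines the least order $\nu(M)$ for which some connection makes $\mathrm d^{\nu}$ vanish on all $TM$-valued forms. Always $\mathrm d^{n+1}=0$. If $2p+1\le n$ and $\mathrm d^{2p+1}=0$, then $\Omega^p\wedge\mathrm dv=0$ for every vector field $v$. Since $\mathrm dv$ is arbitrary at a point, this forces $\Omega^p=0$. Thus, with $q_0$ the largest $q\ge0$ such that $[ch_{(q)}]\ne0$,

$$\nu(M)=\begin{cases}2, & \text{if } TM \text{ has a flat connection,}\\ \min\{\,n+1,\ \max(4,\,2q_0+2)\,\}, & \text{otherwise.}\end{cases} \tag{33}$$

In dimension $n=2p+1$, the equation $\Omega^p=0$ is the field equation of Chern–Simons theory.[3] By (a), a $U(r)$-bundle over such a manifold, with $p\ge2$, carries a solution if and only if the single class $[ch_{(p)}]$ vanishes.

The connections of the theorem cannot in general be obtained by confining the curvature to few directions. On $\mathbb{CP}^j$, the Chern character is a rational isomorphism from $K$-theory, so there is a complex bundle of rank $j$ with $[ch_{(1)}]\ne0$ and $[ch_{(q)}]=0$ for all $q\ge2$. By (a) it has a unitary connection with $\Omega\wedge\Omega=0$, although $(\operatorname{tr}\Omega)^j$ has nonzero integral.

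As for the excluded order $p=1$, the criterion is false there. The tangent bundle of $S^5$ satisfies (3) with $p=1$, but it is a nontrivial bundle over a simply connected manifold and so has no flat connection. The range $p\ge2$ is therefore the best possible.

Table 1 expresses criterion (32) in terms of the real Pontryagin classes $P_j$ of $M$ for $n\le15$, using $s_2=P_1$, $s_4=P_1^2-2P_2$, and $s_6=P_1^3-3P_1P_2+3P_3$.

---

[1] Flanders, H., "Development of an Extended Exterior Differential Calculus," *Trans. Amer. Math. Soc.*, **75** (1953) 311.

[2] Briggs, C. C., "A Simple Formula for Generating Chern Characters by Repeated Exterior Differentiation," arXiv preprint (August 1999), Eq. (27).

[3] Angel, M., and R. Díaz, "N-flat connections," arXiv:math/0511242, Secs. 1–2; "On N-differential graded algebras," arXiv:math/0504398.

[4] Bott, R., "On a topological obstruction to integrability," *Proc. Sympos. Pure Math.*, **16** (1970) 127.

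[5] Simons, J., and D. Sullivan, "Structured vector bundles define differential K-theory," arXiv:0810.4935, Prop. 2.6.

[6] Pingali, V. P., and L. A. Takhtajan, "On Bott-Chern forms and their applications," arXiv:1102.1105.

[7] Datta, M., "Connections with prescribed first Pontrjagin form," *Trans. Amer. Math. Soc.*, **355** (2003) 3813.

[8] Conca, A., C. Krattenthaler, and J. Watanabe, "Regular sequences of symmetric polynomials," *Rend. Semin. Mat. Univ. Padova*, **121** (2009) 179.

[9] Sullivan, D., "Infinitesimal computations in topology," *Publ. Math. IHÉS*, **47** (1977) 269.

[10] Bousfield, A. K., and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer-Verlag, Berlin (1972), Chap. I, Sec. 8, and Chap. VI.

[11] Dror, E., W. G. Dwyer, and D. M. Kan, "An arithmetic square for virtually nilpotent spaces," *Illinois J. Math.*, **21** (1977) 242.

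[12] Jackowski, S., J. McClure, and B. Oliver, "Homotopy classification of self-maps of BG via G-actions, I," *Ann. of Math.*, **135** (1992) 183, Sec. 1, especially Theorem 1.4.

[13] Milnor, J., "On the homology of Lie groups made discrete," *Comment. Math. Helv.*, **58** (1983) 72.

[14] Broto, C., R. Levi, and B. Oliver, "Discrete models for the p-local homotopy theory of compact Lie groups and p-compact groups," *Geom. Topol.*, **11** (2007) 315.

TABLE 1. NECESSARY AND SUFFICIENT CONDITIONS FOR A LINEAR CONNECTION ON $M$ WITH $\mathrm d^{2p}\,\mathsf e_a=0$, FOR $4\le n\le15$

| ORDER $p$ | EQUATION | $4\le n\le7$ | $8\le n\le11$ | $12\le n\le15$ |
|---|---|---|---|---|
| 2 | $\mathrm d^4\,\mathsf e_a=0$ | $P_1=0$ | $P_1=P_2=0$ | $P_1=P_2=P_3=0$ |
| 3 | $\mathrm d^6\,\mathsf e_a=0$ | None | $P_1^2=2P_2$ | $P_1^2=2P_2,\ \ P_1^3=6P_3$ |
| 4 | $\mathrm d^8\,\mathsf e_a=0$ | None | $P_1^2=2P_2$ | $P_1^2=2P_2,\ \ P_1^3=6P_3$ |
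| 5 | $\mathrm d^{10}\,\mathsf e_a=0$ | None | None | $P_1^3-3P_1P_2+3P_3=0$ |
| 6 | $\mathrm d^{12}\,\mathsf e_a=0$ | None | None | $P_1^3-3P_1P_2+3P_3=0$ |
| $\ge7$ | $\mathrm d^{2p}\,\mathsf e_a=0$ | None | None | None |
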